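\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\EZ}{E\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bc}{\mathbf{c}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\damalgam}{\widetilde{\bigsqcup}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{oprob}[thm]{Question}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newtheorem*{core}{Corollary E}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{A classification of $\EZ$-boundaries\\ of groups that split over finite subgroups}
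\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kandybo and Świątkowski showed that every $\EZ$-boundary of a group $\Gamma$ with a non-elementary splitting over finite subgroups is the dense amalgam of the limit sets of the factors. They asked whether these limit sets are $\EZ$-boundaries of the factors. We prove that they are. We then show that, if $\Gamma$ has an $\EZ$-boundary, its $\EZ$-boundaries up to equivariant homeomorphism correspond bijectively to the tuples of $\EZ$-compactifications of the factors. We also classify the non-equivariant $\cZ$-compactifications, whose boundaries need not be dense amalgams. For arbitrary edge groups we give a necessary and sufficient condition for a compactification of $\Gamma$ to be the amalgam of those of the factors.
\end{abstract}

\section{Introduction}

A discrete group can have many boundaries at infinity, and one would like to know how the collection of all of them reflects the algebraic structure of the group. We study this problem for splittings, in the framework of $\EZ$-boundaries \cite{Bes,FL}, which contains Gromov, CAT(0) and systolic boundaries.

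Suppose that $\Gamma$ splits over finite subgroups. Tirel \cite{Tir} and Martin \cite{Mar} built an $\EZ$-boundary of $\Gamma$ out of given $\EZ$-boundaries of the factors (see also Dahmani \cite{Dah}), and Świątkowski \cite{Sw} recognised the result as their \emph{dense amalgam}. Kandybo and Świątkowski \cite{KS} then proved that \emph{every} $\EZ$-boundary of $\Gamma$ is the dense amalgam of the limit sets of the factors. Their theorem does not say which spaces occur as these limit sets, and it does not describe the action of $\Gamma$. They asked whether the factors have $\EZ$-structures at all, and whether the limit sets are their boundaries \cite[Question 6.1]{KS}. They also asked what can be said for infinite edge groups \cite[Question 6.2]{KS}. For CAT(0) boundaries the first question is answered by the Convex Splitting Theorem of Hruska and Ruane \cite{HR}. We answer it for $\EZ$-boundaries, turn the theorem of \cite{KS} into an equivariant classification, and give an answer to the second question.

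The statements require some notation. A splitting is encoded by a graph of groups $(\cG,Y)$ over a finite graph $Y$, with vertex groups $G_v$ for $v\in V_Y$, fundamental group $\Gamma$ and Bass--Serre tree $T$. We use the general definition of an $\EZ$-structure $(\ol E,Z)$ from \cite{KS}, recalled in Subsection \ref{ss:EZ}. A \emph{$\cZ$-structure} is defined in the same way, except that the action need not extend to $Z$. The limit set of a subgroup $H$ is denoted by $\Lambda H\subseteq Z$. In our first result the space $\ol E$ stays the same, and only the boundary is made smaller.

\begin{thma}
Let $(\cG,Y)$ have finite edge groups, and let $(\ol E,Z)$ be an $\EZ$-structure for $\Gamma=\pi_1\cG$. Then $(\ol E,\Lambda G_v)$ is an $\EZ$-structure for $G_v$, for every $v\in V_Y$.
\end{thma}

A $\cZ$-structure gives a compactification $\Gamma\cup Z$ of the group, in which $\gamma_n\to z$ if and only if $\gamma_nx\to z$ for $x\in\ol E\setminus Z$. We identify two compactifications if the identity of $\Gamma$ extends to a homeomorphism between them. Let $\cZ(\Gamma)$ and $\EZ(\Gamma)$ be the sets of compactifications that come from $\cZ$-structures and from $\EZ$-structures, respectively. The \emph{restriction} of a compactification to a subgroup is the closure of that subgroup. Our main result is the following.

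\begin{thmb}
Let $(\cG,Y)$ have finite edge groups, and suppose that $\Gamma=\pi_1\cG$ admits an $\EZ$-structure.
\begin{enumerate}
\item Restriction to the vertex groups is a bijection
$$\EZ(\Gamma)\longrightarrow\prod_{v\in V_Y}\EZ(G_v).$$
\item If $\cG$ is non-elementary, a space is homeomorphic to an $\EZ$-boundary of $\Gamma$ if and only if it is homeomorphic to a dense amalgam $\damalgam_{v\in V_Y}Z_v$, where each $Z_v$ is an $\EZ$-boundary of $G_v$.
\item If $\cG$ is non-elementary, two $\EZ$-boundaries of $\Gamma$ are equivariantly homeomorphic if and only if they induce the same compactification of each $G_v$.
\end{enumerate}
\end{thmb}

The next two theorems describe what happens when we drop equivariance, and when we drop finiteness of the edge groups. We write $G_t$ and $G_e$ for the stabilisers of a vertex $t$ and of an edge $e$ of $T$. Without equivariance, a boundary can be chosen independently at every vertex of the tree.

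\begin{thmc}
Let $(\cG,Y)$ have finite edge groups, and suppose that $\Gamma=\pi_1\cG$ and all the $G_v$ admit $\cZ$-structures. Then restriction is a bijection $\cZ(\Gamma)\to\prod_{t\in V_T}\cZ(G_t)$. Moreover, there is a free product of two one-ended CAT(0) groups with a $\cZ$-boundary that is not the dense amalgam of any finite family of compacta.
\end{thmc}

For arbitrary edge groups the role of the dense amalgam is played by the \emph{amalgam of compactifications} (Definition \ref{df:amalgam}). It is determined, together with its $\Gamma$-action, by $\cG$ and by the compactifications of the vertex groups.

\begin{thmd}
Let $(\cG,Y)$ have arbitrary edge groups, suppose that $\Gamma=\pi_1\cG$ acts minimally on $T$, and let $(\ol E,Z)$ be an $\EZ$-structure for $\Gamma$. Then $\Gamma\cup Z$ is the amalgam of its restrictions to the vertex groups if and only if the left cosets of the edge groups form a null family in $\Gamma\cup Z$. When this is the case, the following hold.
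\begin{enumerate}
\item The family $\{\Lambda G_t:t\in V_T\}$ is null. For $r\ne t$, the set $\Lambda G_r\cap\Lambda G_t$ is the intersection of the sets $\Lambda G_e$ over the edges $e$ between $r$ and $t$. The points of $Z$ lying in no $\Lambda G_t$ correspond injectively to ends of $T$.
\item The pair $(\ol E,\Lambda H)$ is an $\EZ$-structure for $H$ for all vertex groups $H$ if and only if it is one for all edge groups $H$.
\end{enumerate}
\end{thmd}

The nullness condition is automatic for finite edge groups. It also holds for quasiconvex edge groups in the Gromov compactification of a hyperbolic group. Theorems A--D remain true if $\cZ$- and $\EZ$-structures are required, as is customary, to be absolute retracts or Euclidean retracts (Remark \ref{rk:AR}).

Our arguments also show that the finite presentability assumed in \cite[Theorem B]{KS} is automatic.

\begin{core}
Every group with a $\cZ$-structure is finitely presented. If an infinitely ended group has an $\EZ$-structure, then its $\EZ$-boundaries are, up to homeomorphism, exactly the dense amalgams of $\EZ$-boundaries of the one-ended factors of its Dunwoody--Stallings decomposition.
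\end{core}

Like the main theorem of \cite{KS}, Theorem B assumes that $\Gamma$ has an $\EZ$-structure. One would like to assume this only for the vertex groups. That is possible for free products, and more generally when the edge groups have fixed points in the vertex spaces (Corollary \ref{cor:existence}). We do not know whether it is always possible.

Section \ref{s:prelim} fixes the terminology and ends with an outline of the proofs. In Section \ref{s:sep} we cut a $\cZ$-structure along the Bass--Serre tree. Section \ref{s:Z} gives a coarse criterion for recognising Z-sets, which is applied to splittings over finite subgroups in Section \ref{s:finite}. The main results are proved in Section \ref{s:proofs}, and Section \ref{s:final} contains an example and some questions.

\section{Preliminaries}\label{s:prelim}

\subsection{Graphs of groups}\label{ss:gog}

We refer to \cite{Ser} for Bass--Serre theory. We regard $T$ as a metric tree with edges of length $1$ and with a base vertex $t_0$. An oriented edge $e$ has initial vertex $\alpha(e)$, final vertex $\omega(e)$, opposite edge $\bar e$ and underlying unoriented edge $|e|$. Let $T_e$ be the closed half-tree that is bounded by the midpoint of $e$ and contains $\omega(e)$. We call $e$ \emph{outward} if $t_0\notin T_e$. A finite subtree meets $T_e$ for only finitely many outward $e$. Among the edges issuing from a given vertex, at most one is not outward. We put
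$$\Gamma_e=\{\gamma\in\Gamma:\gamma t_0\in T_e\}.$$

An \emph{elementary collapse} contracts a non-loop edge of $Y$ whose group maps onto one of the adjacent vertex groups. As in \cite{Sw,KS}, $\cG$ is \emph{non-elementary} if such collapses cannot turn it into a single vertex, a single loop with both indices $1$, or a single non-loop edge with both indices $2$.

Since $Y$ is finite, $T$ has a minimal invariant subtree $T'$. The stabiliser of a vertex outside $T'$ fixes the edge leading towards $T'$. In Theorems A--C such a stabiliser is therefore finite, and it contributes nothing to the statements. If $T'$ is a point, then $\Gamma$ is a vertex group, $\cG$ is elementary, and there is nothing to prove. \emph{From now on we assume that $\Gamma$ acts minimally on $T$ and that $T$ has an edge.} Each $\Gamma_e$ is then non-empty.

\subsection{\texorpdfstring{$\EZ$}{EZ}-structures and compactifications of groups}\label{ss:EZ}

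An indexed family of subsets of a metric compactum is \emph{null} if, for each $\epsilon>0$, only finitely many indices give a set of diameter greater than $\epsilon$. A \emph{$\Gamma$-space} is a non-empty locally compact metrisable space with a proper cocompact action of the countable group $\Gamma$. The group itself is an example. Every $\Gamma$-space has a \emph{cut-off function}, that is, a compactly supported continuous $\varphi\ge0$ with $\sum_\gamma\varphi(\gamma^{-1}x)=1$ for all $x$.

\begin{df}[\cite{KS}]\label{df:EZ}
A pair $(\ol E,Z)$ is a \emph{$\cZ$-structure} for $\Gamma$ if:
\begin{itemize}
\item[(1)] $\ol E$ is a connected, locally connected, compact metrisable space;
\item[(2)] $Z$ is a \emph{Z-set}: it is closed, and there is a homotopy $h_s\colon\ol E\to\ol E$, $s\in[0,1]$, with $h_0=\mathrm{id}$ and $h_s(\ol E)\cap Z=\emptyset$ for $s>0$;
\item[(3)] $E=\ol E\setminus Z$ is a $\Gamma$-space;
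\item[(4)] the translates of each compact subset of $E$ form a null family.
\end{itemize}
It is an \emph{$\EZ$-structure} if, in addition,
\begin{itemize}
\item[(5)] the action extends continuously to $\ol E$.
\end{itemize}
The \emph{limit set} of $H<\Gamma$ is $\Lambda H=\ol{Hx}\cap Z$, for any $x\in E$.
\end{df}

\begin{lm}\label{lm:conn}
If $(\ol E,Z)$ is a $\cZ$-structure and $U\subseteq\ol E$ is open and connected, then $U\cap E$ is connected.
\end{lm}

\begin{proof}
As a connected open subset of a Peano continuum, $U$ is path connected. Join two points of $U\cap E$ by a path $\sigma$ in $U$. For small $s>0$, the path $h_s\circ\sigma$ and the tracks of the two endpoints up to time $s$ lie in $U\cap E$.
\end{proof}

In particular $E$ is connected, so $\Gamma$ is finitely generated. If $\Gamma$ is finite, then $Z=\emptyset$.

\begin{df}
Let $X$ and $X'$ be $\Gamma$-spaces. The functions below need not be continuous.
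\begin{itemize}
\item A family of subsets of $X$ is \emph{uniformly bounded} if each member lies in a translate of one fixed compact set.
\item Functions $q,q'\colon M\to X$ are \emph{close} if the pairs $\{q(m),q'(m)\}$ form a uniformly bounded family. This applies in particular to sequences.
\item A function $q\colon M\to X$ on a topological space is \emph{coarsely continuous} if it maps some open cover of $M$ to a uniformly bounded family.
\item A function $f\colon X'\to X$ is \emph{almost equivariant} if for each compact $K'\subseteq X'$ there is a compact $K\subseteq X$ with $f(\gamma K')\subseteq\gamma K$ for all $\gamma$.
\end{itemize}
\end{df}

By properness, a member of a uniformly bounded family that meets $\gamma K$ lies in $\gamma L$, where the compact set $L$ depends only on the family and on the compact set $K$. Hence closeness is an equivalence relation. Almost equivariant functions $X'\to X$ exist: fix $x_0\in X$ and a compact $K'$ with $\Gamma K'=X'$, and send $x'$ to $\gamma x_0$ for some $\gamma$ with $x'\in\gamma K'$. They form one closeness class, are closed under composition, and preserve uniform boundedness. Both continuous and almost equivariant functions are coarsely continuous.

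A \emph{null compactification} of a $\Gamma$-space $X$ is a metrisable compactification $\ol X=X\cup Z$ in which the translates of each compact subset of $X$ form a null family. If one of two close sequences in $X$ converges to $z\in Z$, then so does the other.

\begin{lm}\label{lm:transfer}
Let $X\cup Z$ be a null compactification and let $f\colon X'\to X$ be almost equivariant. There is a unique null compactification $X'\cup Z$ in which a sequence $x_n\in X'$ converges to $z\in Z$ if and only if $f(x_n)\to z$. The action extends to one of these compactifications if and only if it extends to the other.
\end{lm}

\begin{proof}
Embed $\ol X$ in the convex Hilbert cube $Q\subseteq\ell^2$. Fix $x_0\in X$ and a cut-off function $\varphi$ on $X'$, and put $J(x)=\sum_\gamma\varphi(\gamma^{-1}x)\,\gamma x_0\in Q$. This map is continuous, and by nullness $\|J(x)-f(x)\|\to0$ as $x\to\infty$. Take the closure of the graph of $J$ in the product of the one-point compactification of $X'$ with $Q$. Its remainder is $\{\infty\}\times Z$ and it has the stated convergent sequences. It is null because $f$ preserves uniform boundedness.

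A metrisable compactification is determined by the sequences of the original space that converge in it, which gives uniqueness. The action extends exactly when each $\gamma$ preserves the class of these sequences. Since $f(\gamma x_n)$ and $\gamma f(x_n)$ are close, the last assertion follows.
\end{proof}

So a null compactification of $\Gamma$, from now on just a \emph{compactification of $\Gamma$}, compactifies every $\Gamma$-space with the same remainder $Z$. An almost equivariant function, extended by the identity of $Z$, is continuous at the points of $Z$. We call the compactification \emph{equivariant} if the action extends. Thus $\EZ(\Gamma)$ consists of the equivariant members of $\cZ(\Gamma)$. If $H<\Gamma$ acts cocompactly on a non-empty closed subset of a $\Gamma$-space, then the closure of this subset represents the restriction to $H$, and its remainder is $\Lambda H$.

\subsection{Dense amalgams and amalgams of compactifications}

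Let $X_1,\dots,X_n$ be non-empty metric compacta. By \cite{Sw} there is, up to homeomorphism, exactly one metric compactum with a countable family of subsets $\mathcal F=\mathcal F_1\sqcup\dots\sqcup\mathcal F_n$ such that:
\begin{itemize}
\item[(a1)] the members of $\mathcal F$ are disjoint, and those of $\mathcal F_i$ are copies of $X_i$;
\item[(a2)] $\mathcal F$ is null;
\item[(a3)] each member of $\mathcal F$ is nowhere dense;
\item[(a4)] each $\mathcal F_i$ is non-empty and has dense union;
\item[(a5)] two distinct points that lie in no common member of $\mathcal F$ are separated by a clopen set which splits no member of $\mathcal F$.
\end{itemize}
This is the \emph{dense amalgam} $\damalgam_iX_i$. It has no isolated points. Empty spaces $X_i$ are ignored, and if all of them are empty the dense amalgam is the Cantor set. We use the following result only in parts 2 and 3 of Theorem B and in their consequences.

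\begin{thm}[{\cite[Theorem A and its proof]{KS}}]\label{thm:KS}
Let $\cG$ be non-elementary, with finite edge groups and finitely generated vertex groups. Then every $\EZ$-boundary $Z$ of $\pi_1\cG$ is homeomorphic to $\damalgam_{v\in V_Y}\Lambda G_v$, and each $\Lambda G_t$ is nowhere dense in $Z$.
\end{thm}

In the next definition the edge groups are arbitrary.

\begin{df}\label{df:amalgam}
Given equivariant compactifications $\ol G_v$ of the vertex groups, let $\mathcal A$ be the algebra of bounded functions $f\colon\Gamma\to\mathbb R$ such that:
\begin{itemize}
\item[(i)] for each $\delta\in\Gamma$, we have $f(\gamma\delta)-f(\gamma)\to0$ as $\gamma\to\infty$;
\item[(ii)] for all $\gamma\in\Gamma$ and $v\in V_Y$, the function $g\mapsto f(\gamma g)$ on $G_v$ extends continuously to $\ol G_v$;
\item[(iii)] for each $\epsilon>0$, the oscillation of $f$ on $\Gamma_e$ is less than $\epsilon$ for all but finitely many outward edges $e$.
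\end{itemize}
A compactification of $\Gamma$ is the \emph{amalgam} of the $\ol G_v$ if the functions that extend continuously to it are exactly those in $\mathcal A$. There is at most one such compactification.
\end{df}

\subsection{An outline of the proofs}

An equivariant map $E\to T$ cuts $E$ into half-spaces. This method is used by Bowditch \cite{Bow} for hyperbolic groups and by Hruska and Ruane \cite{HR} for CAT(0) groups. Local connectedness of $\ol E$ forces the half-spaces to be small, much as in \cite[Section 3]{KS}. For finite edge groups, $\ol E\setminus\Lambda G_t$ then consists of a $G_t$-cocompact core and a null family of \emph{compact} half-spaces. So $G_t$ acts on it as a quasiconvex subgroup of a hyperbolic group acts on the complement of its limit set (compare \cite{Swe}). This gives Theorem A.

The main work in Theorems B and C is to realise prescribed boundaries of the vertex groups. We define the compactification on the set of edges of $T$, following the wedge construction of \cite[Section 1]{Sw}, and transfer it to the given space $E$. We then push its remainder into $E$ by running the deformations of the vertex groups one after another. This deformation is only coarsely continuous, and Section \ref{s:Z} shows that this suffices.

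\section{Separation}\label{s:sep}

In this section the edge groups are arbitrary.

\subsection{Cutting a space along the tree}

\begin{lm}\label{lm:p}
For every connected $\Gamma$-space $X$ there is a continuous equivariant surjection $p\colon X\to T$ that maps each compact set into a finite subtree.
\end{lm}

\begin{proof}
Let $\varphi$ be a cut-off function, and let $p(x)$ be the unique point $y\in T$ minimising $\sum_\gamma\varphi(\gamma^{-1}x)\,d_T(y,\gamma t_0)^2$. This barycentre lies in the subtree spanned by the vertices of non-zero weight, and it depends continuously on the weights. Only finitely many weights are non-zero on a compact set. The image of $p$ is connected and invariant, so it equals $T$ by minimality.
\end{proof}

Given such a map, put
$$B_e=p^{-1}(T_e),\qquad X_e=B_e\cap B_{\bar e},\qquad X_t=\{x:d_T(p(x),t)\le1/2\}.$$
We call the sets $B_e$ \emph{half-spaces}. A compact set meets only finitely many of the sets $X_e$, of the sets $X_t$, and of the outward half-spaces. We will repeatedly use the following observation.

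\begin{rk}\label{rk:cocompact}
Suppose that the translates of a closed set $A$ in a $\Gamma$-space, indexed by the cosets of a subgroup $H$ preserving $A$, form a locally finite family. Then $H$ acts cocompactly on $A$. Indeed, for compact $K$ the elements $\gamma$ with $\gamma K\cap A\ne\emptyset$ lie in finitely many cosets $H\gamma_i$. In particular, $X_e$ is a $G_e$-space and $X_t$ is a $G_t$-space.
\end{rk}

\subsection{Half-spaces in \texorpdfstring{$\cZ$}{Z}-structures}

Let $(\ol E,Z)$ be a $\cZ$-structure for $\Gamma$, and apply the above to $X=E$. Write $\Lambda_e=\Lambda G_e$ and $\Lambda_t=\Lambda G_t$, so that $\ol E_e=E_e\cup\Lambda_e$ and $\ol E_t=E_t\cup\Lambda_t$.

\begin{lm}\label{lm:sep}
A connected open subset of $\ol E$ that meets both $B_e$ and $B_{\bar e}$ meets $E_e$. Moreover, $\ol B_e\cup\ol B_{\bar e}=\ol E$ and $\ol B_e\cap\ol B_{\bar e}=\ol E_e$.
\end{lm}

\begin{proof}
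The closed subsets $B_e$ and $B_{\bar e}$ of $E$ cover $E$, so the first assertion follows from Lemma \ref{lm:conn}. The second holds because $E$ is dense. For the third, apply the first to small connected neighbourhoods of a point of $\ol B_e\cap\ol B_{\bar e}$.
\end{proof}

Fix $x_0\in p^{-1}(t_0)$. There is a compact $K\subseteq E$ such that
\begin{equation}\label{eq:half}
\Gamma_ex_0\subseteq B_e\subseteq\Gamma_eK\quad\text{for all }e.
\end{equation}
The first inclusion is clear. For the second, it suffices to treat one edge in each of the finitely many orbits. Let $\Gamma K_0=E$ with $K_0$ compact. If $\gamma K_0$ meets $B_e$ and $\gamma\notin\Gamma_e$, then $B_{\gamma^{-1}e}$ is an outward half-space meeting $K_0$. So $\gamma$ lies in one of finitely many cosets $G_e\gamma_i$. For any $\delta\in\Gamma_e$ we have $G_e\gamma_i\subseteq\Gamma_e\delta^{-1}\gamma_i$, and we can take $K=K_0\cup\bigcup_i\delta^{-1}\gamma_iK_0$.

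\begin{lm}\label{lm:null}
The following conditions are equivalent, and they hold if the edge groups are finite:
\begin{itemize}
\item[(N1)] the left cosets of the edge groups form a null family in $\Gamma\cup Z$;
\item[(N2)] the sets $E_e$ form a null family in $\ol E$;
\item[(N3)] the outward half-spaces $B_e$ form a null family in $\ol E$;
\item[(N4)] the sets $\Gamma_e$, for outward $e$, form a null family in $\Gamma\cup Z$.
\end{itemize}
\end{lm}

\begin{proof}
Each of these families is locally finite in $\Gamma$ or in $E$. So it fails to be null exactly when there are pairs of points, taken from members with distinct indices, that converge to a pair of distinct points of $Z$. This property is unaffected by passing to close sequences. Hence (N1)$\Leftrightarrow$(N2) follows from Remark \ref{rk:cocompact}, and (N3)$\Leftrightarrow$(N4) follows from \eqref{eq:half}. Clearly (N3) implies (N2). For finite edge groups, (N1) follows from condition (4).

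Assume (N2) and let $\epsilon>0$. Cover $\ol E$ by finitely many non-empty connected open sets $U_i$ of diameter less than $\epsilon$, and choose $y_i\in U_i\cap E$. For all but finitely many outward $e$, the half-space $B_e$ contains no $y_i$ and $\diam E_e<\epsilon$. For such $e$, each $U_i$ that meets $B_e$ also meets $E_e$, by Lemma \ref{lm:sep}. Thus $\diam B_e\le3\epsilon$.
\end{proof}

We refer to these equivalent conditions as (N). For $\EZ$-structures and finite edge groups, the next lemma is contained in \cite[Sections 4 and 5]{KS}.

\begin{lm}\label{lm:points}
Assume {\rm(N)}.
\begin{enumerate}
\item For each vertex $t$ we have $\ol E=\ol E_t\cup\bigcup_{\alpha(e)=t}\ol B_e$, and $\ol B_e\cap\Lambda_t=\Lambda_e$ whenever $\alpha(e)=t$.
\item The family $\{\ol E_t\}$ is null. For $r\ne t$, the set $\ol E_r\cap\ol E_t$ is the intersection of the sets $\ol E_e$ over the edges between $r$ and $t$.
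\item If $z\in Z$ lies in no $\Lambda_t$, then there is a unique ray $(e_1,e_2,\dots)$ from $t_0$ with $z\in\bigcap_n\ol B_{e_n}$, and this intersection equals $\{z\}$.
\end{enumerate}
\end{lm}

\begin{proof}
The union in part 1 contains $E$. It is closed, since the sets $\ol B_e$ in it form a null family and all meet $\ol E_t$. So it equals $\ol E$. Both intersection formulas follow from Lemma \ref{lm:sep} and the inclusions $E_e\subseteq E_{\alpha(e)}\subseteq B_{\bar e}$. Nullness in part 2 follows from (N3) and $E_{\omega(e)}\subseteq B_e$.

Let $z$ be as in part 3. By Lemma \ref{lm:sep}, it lies in exactly one of $\ol B_e,\ol B_{\bar e}$ for each $e$. By part 1, each vertex is therefore the initial vertex of exactly one edge $e$ with $z\in\ol B_e$. Following these edges from $t_0$ gives the ray. The intersection is a single point by (N3).
\end{proof}

\subsection{The complement of a limit set}

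\begin{prop}\label{prop:descent}
Let $(\ol E,Z)$ be an $\EZ$-structure satisfying {\rm(N)}.
\begin{enumerate}
\item If $(\ol E,\Lambda_e)$ is an $\EZ$-structure for $G_e$ for each edge $e$ issuing from $t$, then $(\ol E,\Lambda_t)$ is an $\EZ$-structure for $G_t$.
\item If $(\ol E,\Lambda_t)$ is an $\EZ$-structure for $G_t$ for both endpoints $t$ of $e$, then $(\ol E,\Lambda_e)$ is an $\EZ$-structure for $G_e$.
\end{enumerate}
\end{prop}

\begin{proof}
For any $H<\Gamma$, the pair $(\ol E,\Lambda H)$ satisfies conditions (1), (2) and (5) of Definition \ref{df:EZ}. So it suffices to check that $H$ acts cocompactly on $\ol E\setminus\Lambda H$, and that
\begin{itemize}
\item[$(*)$] if $g_n\in H$ converges to $z\in\Lambda H$ and $L\subseteq\ol E\setminus\Lambda H$ is compact, then $g_nL$ converges uniformly to $z$ along a subsequence.
\end{itemize}
Indeed, $(*)$ implies both properness and condition (4).

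Put $P_e=\ol B_e\setminus\Lambda_e$ and choose $x_e\in E_e$. By Lemmas \ref{lm:sep} and \ref{lm:points},
\begin{equation}\label{eq:dec}
\ol E\setminus\Lambda_t=E_t\cup\bigcup_{\alpha(e)=t}P_e,\qquad \ol E\setminus\Lambda_e=P_e\cup P_{\bar e},
\end{equation}
and in both formulas the pieces are relatively closed. The first union is locally finite. To see this, let $y$ be a limit of points of $P_{e_n}$ for distinct edges $e_n$ issuing from $t$. By (N3), $y=\lim x_{e_n}$. The points $x_{e_n}$ lie in $E_t$ and leave every compact subset of $E$, so $y\in\Lambda_t$.

We prove part 1. By assumption, $G_e$ acts cocompactly on its closed invariant subset $P_e$. Also $G_t$ acts cocompactly on $E_t$, and it has finitely many orbits of edges issuing from $t$. So it acts cocompactly on $\ol E\setminus\Lambda_t$.

By local finiteness it is enough to check $(*)$ for $L\subseteq E_t$ and for $L\subseteq P_e$. The first case is condition (4) for $\Gamma$. In the second case we may assume that $x_e\in L$. Since $g_nx_e\to z$, we only need $\diam g_nL\to0$. After passing to a subsequence, either the edges $g_ne$ are pairwise distinct or they all coincide. If they are distinct, we use (N3) and $g_nL\subseteq\ol B_{g_ne}$. If they coincide, then $g_n=gk_n$ with $k_n\to\infty$ in $G_e$. Then $\diam k_nL\to0$ by assumption, and $g$ is uniformly continuous on $\ol E$.

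We prove part 2. Remark \ref{rk:cocompact}, applied to the $G_t$-space $\ol E\setminus\Lambda_t$ with $t=\alpha(e)$, shows that $G_e$ acts cocompactly on $P_e$. For compact $L\subseteq P_e$, condition (4) for $G_t$, applied to $L\cup\{x_e\}$, gives $(*)$. The same holds for $P_{\bar e}$, and we conclude by \eqref{eq:dec}.
\end{proof}

\section{Recognition of Z-sets}\label{s:Z}

A $\cZ$-boundary can be moved from one absolute retract to another. This is the boundary swapping theorem of Bestvina \cite[Lemma 1.4]{Bes} and of Guilbault and Moran \cite{GM}. Definition \ref{df:EZ} assumes neither contractibility nor local contractibility, so we need a substitute. We first show that contractibility is automatic.

\begin{lm}\label{lm:contr}
If $(\ol E,Z)$ is a $\cZ$-structure for an infinite group $\Gamma$, then $E$ is contractible.
\end{lm}

\begin{proof}
The set $A=h_1(\ol E)\subseteq E$ is compact, and $h_1|_E$ is homotopic to the identity within $E$. Hence so is $f_\gamma=h_1\gamma h_1\gamma^{-1}\colon E\to E$. The image of $f_\gamma$ lies in $h_1(\gamma A)\subseteq A$. By condition (4) and uniform continuity of $h_1$, its diameter tends to $0$ as $\gamma\to\infty$.

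Put $g_0=\mathrm{id}_E$. Using uniform continuity of $g_{n-1}$ on $A$, choose $\gamma_n$ so that the image of $g_n=g_{n-1}f_{\gamma_n}$ has diameter less than $1/n$. Composing $g_{n-1}$ with a homotopy from the identity to $f_{\gamma_n}$, we get a homotopy from $g_{n-1}$ to $g_n$ inside $g_{n-1}(E)$. For $n\ge1$ the closures of the sets $g_n(E)$ are nested compact subsets of $A$, and they shrink to a point. So the infinite concatenation of these homotopies extends to a contraction of $E$.
\end{proof}

\begin{lm}\label{lm:ext}
Let $X$ be a contractible $\Gamma$-space, $M$ a metrisable space, and $q\colon M\to X$ a coarsely continuous function. Let $A\subseteq M$ be closed (possibly empty), and let $f_0\colon O_0\to X$ be a continuous map on an open neighbourhood of $A$ that is close to $q|_{O_0}$. Then $q$ is close to a continuous map $M\to X$ that agrees with $f_0$ on $A$.
\end{lm}

\begin{proof}
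Choose a compact $K\subseteq X$ such that the sets $U_\gamma=\operatorname{int}q^{-1}(\gamma K)$ cover $M$. Each translate of $K$ meets a bounded number of others. So we can colour $\Gamma$ with colours $1,\dots,k$ in such a way that the sets $U_\gamma$ of any one colour are pairwise disjoint. Let $V_i$ be the union of those of colour $i$, and choose closed sets $C_i\subseteq V_i$ that cover $M$. Put $A_i=A\cup C_1\cup\dots\cup C_i$. Fix a contraction $c\colon X\times[0,1]\to X$ with $c(x,0)=x$ and $c(x,1)=x_*$.

Suppose that $f_{i-1}$ is continuous and close to $q$ on an open set $O_{i-1}\supseteq A_{i-1}$. Choose a continuous $\lambda\colon M\to[0,1]$ that equals $0$ on an open set $O\supseteq A_{i-1}$ and equals $1$ on a neighbourhood of $M\setminus O_{i-1}$. Define $f_i$ on $O_i=O\cup V_i$ as follows. On $O$ it equals $f_{i-1}$. On a set $U_\gamma$ of colour $i$ it is given by
$$f_i(m)=\begin{cases}\gamma\, c\big(\gamma^{-1}f_{i-1}(m),\lambda(m)\big)&\text{if }m\in O_{i-1},\\ \gamma x_*&\text{if }\lambda(m)=1.\end{cases}$$
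These formulas agree on overlaps and define a continuous map. There is a compact $L\ni x_*$ with $f_{i-1}(O_{i-1}\cap U_\gamma)\subseteq\gamma L$ for all $\gamma$. Then $f_i(U_\gamma)\subseteq\gamma\,c(L\times[0,1])$ for $\gamma$ of colour $i$, so $f_i$ is close to $q$. The map $f_k$ is as required.
\end{proof}

The next criterion turns a coarse deformation into a continuous one. A similar passage, starting from a combing, is made by Engel and Wulff \cite{EW}.

\begin{prop}\label{prop:crit}
Fix a compactification of $\Gamma$ with remainder $Z$. Let $X$ be a contractible, locally connected $\Gamma$-space and $X'$ any $\Gamma$-space. Put $M=(\ol X\times[0,\infty])\setminus(Z\times\{\infty\})$. Suppose that there is a function $q\colon M\to X'$ such that:
\begin{itemize}
\item[(q1)] $q$ is coarsely continuous, and $q(\cdot,\infty)\colon X\to X'$ is almost equivariant;
\item[(q2)] $q(x_n,s_n)\to z$ whenever $x_n\in\ol X$ converges to $z\in Z$ and $s_n\in[0,\infty)$ tends to $\infty$.
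\end{itemize}
Then $(\ol X,Z)$ is a $\cZ$-structure for $\Gamma$.
\end{prop}

\begin{proof}
Composing $q$ with an almost equivariant function, we may assume that $X'=X$. By (q1), there is an open neighbourhood of $A=X\times\{\infty\}$ on which $q$ is close to the projection $(x,s)\mapsto x$. (Take a union of sets $V\times(s,\infty]$, with $V$ open in $X$, whose $q$-images are uniformly bounded.) Lemma \ref{lm:ext} gives a continuous $H\colon M\to X$ close to $q$, with $H(x,\infty)=x$. By (q2), it extends continuously by $H(z,\infty)=z$ for $z\in Z$. So $Z$ is a Z-set.

It remains to check local connectedness at $z\in Z$. Given $\epsilon>0$, choose $s<\infty$ such that all the tracks $H(\{x\}\times[s,\infty])$ have diameter less than $\epsilon$. Let $V\subseteq X$ be a connected open neighbourhood of $H(z,s)$ of diameter less than $\epsilon$. The union of $V$ with the tracks of all $x$ satisfying $H(x,s)\in V$ is a connected neighbourhood of $z$, of diameter at most $3\epsilon$.
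\end{proof}

\begin{cor}\label{cor:swap}
Every member of $\cZ(\Gamma)$ compactifies every contractible, locally connected $\Gamma$-space $X$ to a $\cZ$-structure.
\end{cor}

\begin{proof}
We may assume that $\Gamma$ is infinite. Let the compactification come from $(\ol E,Z)$. By Lemmas \ref{lm:contr} and \ref{lm:ext} there is a continuous almost equivariant map $f\colon X\to E$. It extends continuously by the identity of $Z$. Apply Proposition \ref{prop:crit} to $q(x,s)=h_{1/(1+s)}(f(x))\in E$.
\end{proof}

\begin{rk}\label{rk:AR}
If $X$ is an absolute retract, then so is every compactification of $X$ by a Z-set. This is a consequence of Hanner's theorem; see \cite[Section 3]{GM}. Such a compactification has the same dimension as $X$, because it admits $\epsilon$-maps into $X$ for all $\epsilon>0$. Suppose now that a group has one $\cZ$-structure that is an absolute retract, or a Euclidean retract. By Corollary \ref{cor:swap}, all its $\cZ$- and $\EZ$-compactifications come from structures of the same kind. Since Theorems A and D do not change the space $\ol E$, Theorems A--D hold in these two narrower frameworks as well.
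\end{rk}

\section{Compactifications for finite edge groups}\label{s:finite}

In this section $\Gamma$ is finitely generated and the edge groups are finite.

\subsection{Compactifying the set of edges}

Let $W$ be the set of unoriented edges of $T$, and let $W_t\subseteq W$ consist of the edges containing the vertex $t$. Then $W$ is a discrete $\Gamma$-space and $W_t$ is a discrete $G_t$-space. Make $W$ the vertex set of a connected, locally finite, $\Gamma$-invariant graph, and let $d$ be the resulting metric. A family of subsets of $W$, or of $W_t$, is uniformly bounded exactly when its $d$-diameters are bounded.

Let $\pi_t\colon W\to W_t$ send $w$ to the first edge on the way from $t$ to the midpoint of $w$. This is a $G_t$-equivariant retraction, and it is constant on $W_r$ for $r\ne t$. Let $S\subseteq W$ be finite and non-empty. If $\pi_t$ is not constant on $\gamma S$, then $\gamma^{-1}t$ belongs to the finite subtree spanned by $S$, so $\gamma$ lies in one of finitely many cosets $G_t\gamma_i$. Hence
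\begin{equation}\label{eq:proj}
\text{each }\pi_t(\gamma S)\text{ is a point or a $G_t$-translate of one of finitely many finite sets.}
\end{equation}
In particular, $\pi_t$ preserves uniform boundedness.

\begin{df}
Let $\bc$ be a family of compactifications of the groups $G_t$, $t\in V_T$, represented as $\ol W_t=W_t\cup Z_t$. We define $\ol W(\bc)$ to be the closure of the image of the map $(\pi_t)_t\colon W\to\prod_t\ol W_t$. The coordinate projections of $\ol W(\bc)$ are again denoted by $\pi_t$.
\end{df}

We call $\bc$ \emph{invariant} if each translation $\gamma\colon W_t\to W_{\gamma t}$ extends to a homeomorphism $\ol W_t\to\ol W_{\gamma t}$. Invariant families correspond bijectively to tuples of equivariant compactifications of the groups $G_v$, $v\in V_Y$.

\begin{lm}\label{lm:model}
The space $\ol W(\bc)$ is a null compactification of $W$, and its family of restrictions to the groups $G_t$ is $\bc$. It is equivariant if and only if $\bc$ is invariant.
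\end{lm}

\begin{proof}
An edge $w$ with endpoints $r,t$ is the only element of $W$ at which $\pi_r=\pi_t=w$. This condition is open in the product, so $w$ is also the only such point of $\ol W(\bc)$. Thus $W$ embeds as an open, dense, discrete subset. Nullness can be checked in each coordinate, where it follows from \eqref{eq:proj}. On $W_t$, the coordinate $\pi_t$ is the identity and all others are constant, so the closure of $W_t$ is $\ol W_t$. The last assertion follows from this and from $\pi_{\gamma t}(\gamma w)=\gamma\pi_t(w)$.
\end{proof}

\begin{prop}\label{prop:rigid}
Every member of $\cZ(\Gamma)$ equals $\ol W(\bc)$, where $\bc$ is the family of its restrictions.
\end{prop}

\begin{proof}
Let $W\cup Z$ come from $(\ol E,Z)$, so that $\ol W_t=W_t\cup\Lambda_t$. Condition (N) holds and the sets $E_e$ are compact. Choose $x_w\in E_w$ for $w\in W$. The function $w\mapsto x_w$ is almost equivariant.

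Fix $t$. By Lemmas \ref{lm:sep} and \ref{lm:points}, $Z$ is the disjoint union of $\Lambda_t$ and the sets $Z\cap\ol B_e$ with $\alpha(e)=t$. Extend $\pi_t$ to $Z$ by
\begin{equation}\label{eq:pi}
\pi_t(z)=z\ \text{ for }z\in\Lambda_t,\qquad\pi_t(z)=|e|\ \text{ for }z\in\ol B_e,\ \alpha(e)=t.
\end{equation}
To prove continuity, it suffices to consider a sequence $w_n\in W$ converging to $z\in Z$. Let $e_n$ be the edge $\pi_t(w_n)$, oriented away from $t$. Then $B_{e_n}$ contains both $x_{w_n}$ and $x_{|e_n|}$. If $z\in\ol B_e$ with $\alpha(e)=t$, then $z\notin\ol B_{\bar e}$, so $e_n=e$ for large $n$. If $z\in\Lambda_t$, then no edge occurs infinitely often among the $e_n$. Then $\diam B_{e_n}\to0$ by (N3), and so $|e_n|\to z$.

We get a continuous surjection $W\cup Z\to\ol W(\bc)$ extending the identity of $W$. It maps $Z$ to the remainder, because the points of $W$ are isolated. It is injective on $Z$. Indeed, a point of $\Lambda_t$ is determined by its coordinate $\pi_t$. Any other point is determined by its ray from Lemma \ref{lm:points}, which can be read off from \eqref{eq:pi}. So the map is a homeomorphism.
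\end{proof}

Now let $X$ be a connected $\Gamma$-space, with $p\colon X\to T$ as in Lemma \ref{lm:p}. There is an almost equivariant $u\colon X\to W$ such that the edge $u(x)$ contains $p(x)$. To define it, take a compact $K$ with $\Gamma K=X$ and a finite union of edges $F\supseteq p(K)$. Then choose $\gamma$ with $x\in\gamma K$, and choose $u(x)$ in $\gamma F$. We have $\pi_tu=u$ on $X_t$ and $u=|e|$ on $X_e$. If $p(x)\ne t$, then $\pi_tu(x)$ is the edge at $t$ that leads towards $p(x)$.

Given a family $\bc$, let $\ol X=X\cup Z$ correspond to $\ol W(\bc)$, and extend $u$ by the identity of $Z$.

\begin{lm}\label{lm:halfX}
Let $\alpha(e)=t$. Then $\pi_tu=|e|$ on the closure $\ol B_e$ of $B_e$ in $\ol X$, and $\ol B_e\cap\ol B_{\bar e}=X_e$. If $z\in Z$ and $\pi_t(z)=|e|$, then $z$ lies in the open subset $\ol X\setminus\ol B_{\bar e}$ of $\ol B_e$.
\end{lm}

\begin{proof}
The first assertion holds on $B_e$, and $\pi_tu$ is continuous at the points of $Z$. The other two follow, since by the proof of Lemma \ref{lm:model} no point of $Z$ satisfies $\pi_{\alpha(e)}=\pi_{\omega(e)}=|e|$.
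\end{proof}

\subsection{Realisation of prescribed boundaries}

\begin{prop}\label{prop:real}
Let $\bc\in\prod_{t\in V_T}\cZ(G_t)$, and let $X$ be a contractible, locally connected $\Gamma$-space. Then the compactification $(\ol X,Z)$ corresponding to $\ol W(\bc)$ is a $\cZ$-structure for $\Gamma$.
\end{prop}

\begin{proof}
We construct a function $q$ with values in $W$ as in Proposition \ref{prop:crit}. For $t\ne t_0$, let $e_t$ be the outward edge ending at $t$, and call $\alpha(e_t)$ the \emph{parent} of $t$.

\medskip\noindent\emph{Step 1: maps to the vertex spaces.}
We claim that there is a constant $R$ and, for each vertex $t$, a contractible, locally connected $G_t$-space $N_t$, an almost equivariant $j_t\colon N_t\to W_t$ and a continuous $f_t\colon X\to N_t$ such that:
\begin{itemize}
\item[(f1)] $f_t$ is constant on each $B_e$ with $\alpha(e)=t$;
\item[(f2)] $d(j_tf_t(x),u(x))\le R$ for $x\in X_t$;
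\item[(f3)] each point of $N_t$ has a neighbourhood whose $j_t$-image has diameter at most $R$.
\end{itemize}

First let $t$ run over representatives of the finitely many orbits. If $G_t$ is finite, let $N_t$ be a point. Otherwise take $N_t$ from any $\cZ$-structure for $G_t$; it is contractible by Lemma \ref{lm:contr}. Choose almost equivariant functions $j_t\colon N_t\to W_t$ and $i_t\colon W_t\to N_t$. By \eqref{eq:proj}, the function $i_t\pi_tu\colon X\to N_t$ is coarsely continuous. It is locally constant on $p^{-1}(T\setminus\{t\})$, which is an open neighbourhood of the closed set $\bigcup_{\alpha(e)=t}B_e$. Lemma \ref{lm:ext}, applied to the group $G_t$, gives $f_t$.

Write each remaining vertex in one way as $\gamma t$ with $t$ a representative. Put $N_{\gamma t}=N_t$ with the conjugated action, $j_{\gamma t}=\gamma j_t$ and $f_{\gamma t}=f_t\gamma^{-1}$. The distances $d(\gamma u(\gamma^{-1}x),u(x))$ are bounded independently of $\gamma$ and $x$, so one constant $R$ works for all vertices. This proves the claim.

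Let $\ol N_t=N_t\cup Z_t$ be the compactification prescribed by $\bc$. By Corollary \ref{cor:swap}, $Z_t$ is a Z-set in it. The map $f_t$ extends continuously to a map $\ol X\to\ol N_t$. Indeed, let $z\in Z$. If $\pi_t(z)\in W_t$, then $f_t$ is constant near $z$, by Lemma \ref{lm:halfX} and (f1). If $\pi_t(z)\in Z_t$, then $f_t$ has limit $\pi_t(z)$ at $z$, because (f1) and (f2) show that $j_tf_t$ is close to $\pi_tu$.

\medskip\noindent\emph{Step 2: deformations of the vertex spaces.}
After enlarging $R$, we can find homotopies $H^t_s\colon\ol N_t\to\ol N_t$, $s\in[0,\infty]$, such that $H^t_\infty=\mathrm{id}$, $H^t_0$ is constant, $H^t_s(\ol N_t)\subseteq N_t$ for $s<\infty$, and
\begin{equation}\label{eq:based}
d\big(j_tH^t_s(b_t),|e_t|\big)\le R\quad\text{for all $s$ and all }t\ne t_0.
\end{equation}
Here $b_t\in N_t$ is the value of $f_t$ on $X_{e_t}$, and $b_{t_0}\in N_{t_0}$ is arbitrary.

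To construct $H^t$, take a Z-set homotopy $h$ of $\ol N_t$ and a continuous $\lambda\colon\ol N_t\to[0,1]$ that vanishes exactly at $b_t$. First run the homotopy $y\mapsto h_{s\lambda(y)}(y)$, which fixes $b_t$. Then run a contraction of $N_t$, and finally reverse and rescale time. For the contraction, fix one for each orbit of vertices, and conjugate it by an element of $G_t$ that moves $b_t$ into a fixed compact set. The $j_t$-images of the tracks of the points $b_t$ then have bounded diameters. Together with (f2), this gives \eqref{eq:based}.

By (f2) and (f3), for each compact $K\subseteq X_t$ and all sufficiently large $s$,
\begin{equation}\label{eq:late}
d\big(j_tH^t_sf_t(x),u(x)\big)\le2R\quad\text{for all }x\in K.
\end{equation}
Enumerate the vertices so that each comes after its parent. Using \eqref{eq:late}, choose inductively an injective function $\tau\colon V_T\to\{0,1,2,\dots\}$ with $\tau(t_0)=0$ and with the following property. If $r$ is the parent of $t$, then $\tau(t)>\tau(r)$ and
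\begin{equation}\label{eq:switch}
d\big(j_rH^r_{s-\tau(r)}f_r(x),|e_t|\big)\le2R\quad\text{for }x\in\ol B_{e_t},\ s\ge\tau(t).
\end{equation}
This is possible because $f_r$ is constant on $\ol B_{e_t}$, and $u=|e_t|$ on the non-empty compact set $X_{e_t}\subseteq X_r$.

\medskip\noindent\emph{Step 3: the definition of $q$.}
Put $C_{t_0}=\ol X$ and $C_t=\ol B_{e_t}$ for $t\ne t_0$. By Lemma \ref{lm:halfX}, the sets $\ol B_e$ for distinct edges issuing from one vertex are disjoint. So the sets $C_t$ for distinct vertices with the same parent $r$ are disjoint and lie in the interior of $C_r$. By the same lemma, the frontier of $C_t$ lies in $X_{e_t}$.

The closed sets $D_t=C_t\times[\tau(t),\infty)$ form a locally finite family in $\ol X\times[0,\infty)$. The vertices $t$ with $(x,s)\in D_t$ form a finite path starting at $t_0$. Let $t(x,s)$ be its last vertex. Define
$$q_t(x,s)=j_tH^t_{s-\tau(t)}f_t(x)\in W_t\ \text{ on }D_t,\qquad q(x,s)=q_{t(x,s)}(x,s),$$
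and put $q(x,\infty)=u(x)$ for $x\in X$.

\medskip\noindent\emph{Step 4: condition {\rm(q1)}.}
By (f3), each point of $D_t$ has a neighbourhood in $D_t$ whose $q_t$-image has diameter at most $R$. Let $s<\infty$ and $t=t(x,s)$. A small neighbourhood of $(x,s)$ meets only those sets $D_{t'}$ that contain $(x,s)$. If $(x,s)$ is an interior point of $D_t$, then $q=q_t$ near $(x,s)$.

Otherwise $t$ has a parent $r$, and either $s=\tau(t)$ or $x\in X_{e_t}$. In both cases $q_t(x,s)=j_tH^t_{s-\tau(t)}(b_t)$, which is within $R$ of $|e_t|$ by \eqref{eq:based}. By \eqref{eq:switch}, $q_r(x,s)$ is within $2R$ of $|e_t|$. Since $(x,s)$ is an interior point of $D_r$, each value of $q$ near $(x,s)$ is given by $q_t$ or by $q_r$. So these values are within $3R$ of $|e_t|$.

Finally, consider $(x,\infty)$ with $x\in X$. A compact neighbourhood $K$ of $x$ in $X$ meets only finitely many $C_t$. So for large $s$ and all $x'\in K$, the vertex $t=t(x',s)$ is the last one with $x'\in C_t$, and hence $x'\in X_t$. Applying \eqref{eq:late} to the finitely many non-empty sets $K\cap X_t$, we get $d(q(x',s),u(x'))\le2R$ for all $x'\in K$ and all large $s$. As $u$ is coarsely continuous, (q1) follows.

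\medskip\noindent\emph{Step 5: condition {\rm(q2)}.}
Let $x_n\to z\in Z$ and $s_n\to\infty$, and put $t_n=t(x_n,s_n)$. We must show that $\pi_rq(x_n,s_n)\to\pi_r(z)$ for each vertex $r$. We may assume that $s_n\ge\tau(r)$, and that either $t_n\ne r$ for all $n$ or $t_n=r$ for all $n$.

Suppose that $t_n\ne r$, and let $e$ be the edge issuing from $r$ towards $t_n$. Then $x_n\in\ol B_e$. This is clear if $r$ lies on the path from $t_0$ to $t_n$. If it does not, then $e=\bar e_r$ and $(x_n,s_n)\notin D_r$, so $x_n\notin C_r$ and again $x_n\in\ol B_e$. Since $q(x_n,s_n)\in W_{t_n}$, we get $\pi_rq(x_n,s_n)=|e|=\pi_ru(x_n)$. This sequence converges to $\pi_r(z)$.

Suppose that $t_n=r$ for all $n$. We claim that $\pi_r(z)\in Z_r$. Otherwise $\pi_r(z)=|e|$ with $\alpha(e)=r$, and by Lemma \ref{lm:halfX} we have $x_n\notin\ol B_{\bar e}$ for large $n$. If $e$ leads to the parent of $r$, this contradicts $x_n\in C_r$. If $e$ is outward, it gives $(x_n,s_n)\in D_{\omega(e)}$ for large $n$, which contradicts $t_n=r$. So $f_r(z)=\pi_r(z)\in Z_r$. The points $H^r_{s_n-\tau(r)}f_r(x_n)$ converge to this point of $Z_r$, and so do their $j_r$-images $q(x_n,s_n)$.

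Proposition \ref{prop:crit} now completes the proof.
\end{proof}

Without equivariance, $G_t$ need not act on $\ol E$, so Proposition \ref{prop:descent} does not apply. We use the following instead.

\begin{prop}\label{prop:restr}
If $G_t$ admits a $\cZ$-structure, then the restriction to $G_t$ of each member of $\cZ(\Gamma)$ belongs to $\cZ(G_t)$.
\end{prop}

\begin{proof}
Let the compactification come from $(\ol E,Z)$, with Z-set homotopy $h$ and with $u\colon E\to W$ as above. We may assume that $G_t$ is infinite. By Lemma \ref{lm:contr}, $E$ is contractible and there is a contractible, locally connected $G_t$-space $N$. Compactify it as $\ol N=N\cup\Lambda_t$.

Let $j\colon N\to W_t$ and $i\colon W\to E$ be almost equivariant. By Lemma \ref{lm:ext}, $ij$ is close to a continuous map $f\colon N\to E$. This map extends continuously by the inclusion $\Lambda_t\subseteq Z$. Put
$$q(x,s)=\pi_tu\big(h_{1/(1+s)}f(x)\big)\in W_t.$$
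By \eqref{eq:proj}, $q$ is coarsely continuous and $q(\cdot,\infty)$ is close to $\pi_tj=j$. Condition (q2) holds because the extension \eqref{eq:pi} of $\pi_t$ is continuous and fixes $\Lambda_t$ pointwise. Apply Proposition \ref{prop:crit} to $G_t$.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\begin{proof}[\bf Proof of Theorem A]
Condition (N) holds by Lemma \ref{lm:null}. For a finite group $G_e$, the pair $(\ol E,\Lambda_e)=(\ol E,\emptyset)$ is an $\EZ$-structure. So part 1 of Proposition \ref{prop:descent} applies to every vertex.
\end{proof}

\begin{proof}[\bf Proof of Theorem B]
The map in part 1 is well defined by Theorem A. The restrictions of an equivariant compactification form an invariant family, which is determined by the restrictions to the groups $G_v$. So the map is injective by Proposition \ref{prop:rigid}.

Given a tuple in $\prod_v\EZ(G_v)$, let $\bc$ be the corresponding invariant family. Take any $\EZ$-structure $(\ol E,Z)$ for $\Gamma$. The space $E$ is locally connected, and it is contractible by Lemma \ref{lm:contr}. Proposition \ref{prop:real} with $X=E$ shows that $\ol W(\bc)\in\cZ(\Gamma)$. By Lemma \ref{lm:model}, this compactification is equivariant and has the prescribed restrictions. This proves part 1.

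The vertex groups have $\EZ$-structures, so they are finitely generated. Part 2 now follows from part 1 and Theorem \ref{thm:KS}.

We prove part 3. Let $\Gamma\cup Z$ and $\Gamma\cup Z'$ belong to $\EZ(\Gamma)$, and let $\phi\colon Z\to Z'$ be an equivariant homeomorphism. In view of part 1, we need to show that the two compactifications coincide. By compactness, it is enough to prove that $z'=\phi(z)$ whenever a sequence $\gamma_n$ converges to $z\in Z$ in the first and to $z'\in Z'$ in the second.

Call $a,b\in Z$ \emph{separated} if $a\in\ol B_e$ and $b\in\ol B_{\bar e}$ for some edge $e$, and use the same term in $Z'$. By Proposition \ref{prop:rigid} and \eqref{eq:pi}, two distinct points are separated unless they lie in the same $\Lambda_t$. The sets $\Lambda_t$ are pairwise disjoint. By Theorem \ref{thm:KS}, these sets and all singletons are nowhere dense. So we can choose pairwise separated points $a_1,a_2,a_3\in Z$ whose $\phi$-images are also pairwise separated. Passing to a subsequence, assume that $\gamma_na_i\to a_i'$. Then $\gamma_n\phi(a_i)\to\phi(a_i')$.

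Let $e$ separate $a_i$ from $a_j$, and let $x\in E_e$. For each $n$, one of the edges $\gamma_ne,\gamma_n\bar e$ is outward. The closure of its half-space contains $\gamma_nx$ and one of the points $\gamma_na_i,\gamma_na_j$. Its diameter tends to $0$, by (N3) and finiteness of $G_e$. Since $\gamma_nx\to z$, one of $a_i',a_j'$ equals $z$. Thus at least two of the three points $a_i'$ equal $z$. In the same way, at least two of the points $\phi(a_i')$ equal $z'$. Some index has both properties, and so $\phi(z)=z'$.
\end{proof}

\begin{proof}[\bf Proof of Theorem C]
The restriction map is well defined by Proposition \ref{prop:restr} and injective by Proposition \ref{prop:rigid}. It is surjective by Lemma \ref{lm:contr}, Lemma \ref{lm:model} and Proposition \ref{prop:real}.

Croke and Kleiner \cite{CK} found a one-ended CAT(0) group $G$ with two non-homeomorphic CAT(0) boundaries $Z_1$ and $Z_2$. Both are connected $\EZ$-boundaries with more than one point. For $\Gamma=G*G$, prescribe $Z_2$ at $t_0$ and $Z_1$ at all other vertices of $T$. Let $Z$ be the resulting $\cZ$-boundary. Two distinct points that lie in no common $\Lambda_t$ are separated by one of the clopen sets $Z\cap\ol B_e$. So the components of $Z$ are the sets $\Lambda_t$ and singletons, and exactly one component is homeomorphic to $Z_2$.

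In a dense amalgam, by (a1) and (a5), the components with more than one point are exactly such components of the members of $\mathcal F$. Each $\mathcal F_i$ is infinite by (a3) and (a4). So each homeomorphism type of such a component occurs infinitely often, and $Z$ is not a dense amalgam.
\end{proof}

\begin{proof}[\bf Proof of Theorem D]
Under (N), parts 1 and 2 follow from Lemma \ref{lm:points} and Proposition \ref{prop:descent}. It remains to prove the first assertion.

A continuous function on $\Gamma\cup Z$ satisfies conditions (i) and (ii) of Definition \ref{df:amalgam}, by conditions (4) and (5) of Definition \ref{df:EZ}. All continuous functions satisfy (iii) if and only if (N4) holds. So (N) is necessary. Assuming (N), we must show that each $f\in\mathcal A$ extends continuously to $\Gamma\cup Z$.

Let $\varphi$ be a cut-off function on $E$, and put $F(x)=\sum_\gamma\varphi(\gamma^{-1}x)f(\gamma)$. This function is continuous. By (i), $F(\gamma x)-f(\gamma)\to0$ as $\gamma\to\infty$, uniformly for $x$ in any compact set. So it suffices to extend $F$ continuously to $\ol E$.

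By (ii) and cocompactness of $E_t$, the restriction $F|_{E_t}$ extends continuously to $\ol E_t$. The extensions for the two endpoints of an edge $e$ agree on $\ol E_e$. By part 2 of Lemma \ref{lm:points}, any two of the extensions therefore agree where both are defined. So, for each finite subtree $S$, the function $F$ is uniformly continuous on $E_S=\bigcup_{t\in V_S}E_t$ with respect to a metric on $\ol E$.

Let $z\in Z$ and $\epsilon>0$. By (iii) and \eqref{eq:half}, there is a finite subtree $S\ni t_0$ such that $F$ oscillates by less than $\epsilon$ on $B_e$ for every edge $e$ leaving $S$. These half-spaces, together with $E_S$, cover $E$. Choose a connected open neighbourhood $U$ of $z$ so small that $F$ oscillates by less than $\epsilon$ on $U\cap E_S$.

If $U\cap E$ lies in one of these half-spaces, then $F$ oscillates by less than $\epsilon$ on it. Otherwise, by Lemma \ref{lm:sep}, $U$ meets $E_e\subseteq E_S$ whenever it meets one of these half-spaces $B_e$. Then $F$ oscillates by at most $3\epsilon$ on $U\cap E$. Hence $F$ has a limit at every $z\in Z$, and it extends continuously.
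\end{proof}

\begin{proof}[\bf Proof of Corollary E]
Let $(\ol E,Z)$ be a $\cZ$-structure for an infinite group $\Gamma$. By Lemma \ref{lm:contr}, $E$ is simply connected. It is also locally compact and locally path connected, so $E=\Gamma U$ for some relatively compact, path connected, open set $U$. By Macbeath's theorem \cite[Theorem I.8.10]{BH}, $\Gamma$ has a presentation with generating set $\{\gamma:\gamma U\cap U\ne\emptyset\}$ and relators of length at most $3$. This generating set is finite.

By \cite{Dun}, $\Gamma$ is therefore the fundamental group of a finite graph of groups with finite edge groups and with finite or one-ended vertex groups. If $\Gamma$ is infinitely ended, this graph of groups is non-elementary, since an elementary one would give a group with at most two ends. Apply part 2 of Theorem B.
\end{proof}

\section{Final remarks and questions}\label{s:final}

Theorems A and B fail for infinite cyclic edge groups, so some condition such as the one in Theorem D is needed.

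\begin{ex}
View $\mathbb Z^2$ as an HNN extension of $H=\mathbb Z\times\{0\}$. For a Lipschitz homeomorphism $\psi$ of the plane, pull back the radial compactification of the plane by $\psi$. The $\psi$-images of the translates of a compact set have bounded diameters, so these translates form a null family. Translations extend by the identity of the circle. We thus get an $\EZ$-structure for $\mathbb Z^2$.

For $\psi(re^{i\theta})=re^{i(\theta+\log(1+r))}$, the limit set of $H$ is the whole circle. But every $\EZ$-boundary of $\mathbb Z$ has two points \cite[Theorem B]{KS}.

For $\psi(x,y)=(x,\operatorname{sgn}(y)\log(1+|y|))$, the restriction to $H$ is the same as for $\psi=\mathrm{id}$. The two compactifications of $\mathbb Z^2$ differ, since the sequences $(n,n)$ and $(n,0)$ have a common limit in only one of them.
\end{ex}

The last two boundaries of $\mathbb Z^2$ are both circles with the trivial action. By Theorem B, they give boundaries of $\mathbb Z^2*\mathbb Z^2$ that are homeomorphic but not equivariantly homeomorphic. So part 3 of Theorem B has to refer to compactifications of the factors, and not only to the actions on their boundaries.

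We turn to existence. The ``if'' direction below is a version of the combination theorems of \cite{Tir,Mar}.

\begin{cor}\label{cor:existence}
Let $\cG$ have finite edge groups. Then $\Gamma$ has an $\EZ$-structure in which each edge group fixes a point outside the boundary if and only if each $G_v$ has an $\EZ$-structure in which each incident edge group does so. In particular, a free product $A*B$ has an $\EZ$-structure if and only if both $A$ and $B$ do.
\end{cor}

\begin{proof}
One direction follows from Theorem A, since $E\subseteq\ol E\setminus\Lambda G_v$. Conversely, let $N_v$ be the complements of the boundaries in the given structures, replaced by a point when $G_v$ is finite. Take the disjoint union of the spaces $\Gamma\times_{G_v}N_v$. For each edge $e$ of $T$, attach equivariantly an arc joining $G_e$-fixed points of the two corresponding components. The result $X$ is a locally connected $\Gamma$-space. By Lemma \ref{lm:contr} it is homotopy equivalent to $T$, and hence contractible. Apply Proposition \ref{prop:real} and Lemma \ref{lm:model}.
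\end{proof}

\begin{oprob}
Can the condition on fixed points be dropped from the ``if'' direction of Corollary \ref{cor:existence}?
\end{oprob}

Finally, consider the uniqueness problem \cite[Question 6.3]{KS}. Let $\Gamma$ be an infinitely ended group with an $\EZ$-structure. By Theorem B, its $\EZ$-boundary is unique up to equivariant homeomorphism if and only if $\EZ(G)$ has one element for each one-ended factor $G$. If each one-ended factor has a unique $\EZ$-boundary up to homeomorphism, then so does $\Gamma$. The converse of the last statement does not follow formally, because the dense amalgam ignores repetitions among its arguments \cite[Proposition 0.1]{Sw}.

\begin{oprob}
If an infinitely ended group has a unique $\EZ$-boundary up to homeomorphism, is the same true of each of its one-ended factors?
\end{oprob}

\end{document}
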